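\documentclass[12pt]{amsart}
\usepackage{amsmath, palatino}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{amssymb}

\title[A short proof of the completion theorem]{\textbf{A short proof of the completion theorem for monoids in PreCu}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\W}{\mathrm{W}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Antoine, Bosa and Perera that every monoid in PreCu has a unique, functorial completion in Cu. The proof rests on one observation: whether a map preserves both suprema and the way-below relation can be tested on a single sequence for each element. The same test shows that the Cuntz semigroup $\W(A\otimes\K)$ is the completion of $\W(A)$ when the latter is hereditary.
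\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup $\W(A)$ of a C$^*$-algebra $A$ (\cite{cu}) may contain increasing sequences with no supremum. This does not happen for $\W(A\otimes\K)$, which belongs to the category Cu of Coward, Elliott and Ivanescu (\cite{CEI}). To relate the two semigroups, Antoine, Bosa and Perera introduced in \cite{ABP} a larger category, PreCu. Their main theorem says that every object of PreCu has a completion in Cu (\cite[Theorem 4.8]{ABP}), and that this completion is universal, hence unique and functorial (\cite[Section 3]{ABP}). They construct it as a quotient of the monoid of countably generated intervals.

Two other treatments, both in more general settings, have appeared since. Antoine, Perera and Thiel complete a monoid with an auxiliary relation by means of equivalence classes of sequences (\cite[Proposition 3.1.6]{APT}; see also \cite[Section 12]{GP}). The closest to ours, and the simplest we know of, is that of Keimel (\cite{Kei}), who avoids quotients by using the round ideal completion from domain theory (\cite{Smy,AJ}). He establishes an interpolation property and determines the way-below relation $\ll$ between round ideals. He then proves continuity and preservation of $\ll$, one after the other, for the canonical map and again for the extension of a given map. Addition is the subject of a further result, \cite[Proposition 3.1]{Kei}.

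Indeed, the theorem requires three maps to preserve both suprema and $\ll$: the embedding into the completion, the addition of the completion, and the extension of a map. Our simplification is to replace these six verifications by one lemma of a few lines, proved in Section~\ref{sec:precu}. It says that it is enough to look at one rapidly increasing sequence for each element. Every element of a completion comes with such a sequence, and the three maps are defined on it term by term. This gives the universal property in Section~\ref{sec:abstract} and existence in Section~\ref{sec:existence}. We need no quotient, no interpolation property, no description of $\ll$ in the completion and no topology, and the only step left that involves a construction is one diagonal choice. These sections use no outside results. In Section~\ref{sec:applications} we recover the interval model of \cite{ABP} and the application to $\W(A)$.

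Only the proof is offered as new. The set we construct is the countably generated round ideal completion of \cite[Section 2.6]{Kei}, the formula for the extension is the one in \cite{ABP}, and diagonal arguments of the kind we use appear in \cite{CEI}. The lemma is an elementary sequential form of an idea from domain theory, where $x\mapsto\{z\mid z\ll x\}$ is viewed as a coalgebra structure that maps should respect (see \cite{Jac}).

\section{Notation and preliminaries}

By a \emph{monoid} we mean a commutative monoid with a translation invariant partial order in which $0$ is the least element. A \emph{monoid map} preserves addition, order and $0$, and it is an \emph{order-embedding} if it also reflects the order.

\begin{definition}
In a partially ordered set, $x\ll y$ means that every increasing sequence having a supremum $\geq y$ has a term $\geq x$. A sequence $(x_n)$ is \emph{rapidly increasing} if $x_n\ll x_{n+1}$ for all $n$. If in addition it has supremum $x$, we say that it \emph{approximates} $x$, and write $x_n\Uparrow x$.
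\end{definition}

It is immediate that $x\ll y$ implies $x\leq y$, that $w\leq x\ll y\leq z$ implies $w\ll z$, and that $0\ll 0$ in a monoid. If $x_n\Uparrow x$, then $x_n\ll x_{n+1}\leq x$, so that
\begin{equation}\label{eq:below}
z\ll x\iff z\leq x_n\text{ for some }n.
\end{equation}
Consequently, if also $y_n\Uparrow y$, then
\begin{equation}\label{eq:order}
x\leq y\iff\text{each $x_n$ lies below some $y_m$}.
\end{equation}

\section{The category PreCu}\label{sec:precu}

We recall the two categories, and then reduce their axioms to statements about approximating sequences.

\begin{definition} {\rm (\cite{ABP}, \cite{CEI})}
A monoid $M$ is an object of PreCu if
\begin{enumerate}[{\rm (i)}]
\item every element of $M$ is approximated by some sequence,
\item $x'\ll x$ and $y'\ll y$ imply $x'+y'\ll x+y$, and
\item $x+y=\sup(x_n+y_n)$ whenever $(x_n)$ and $(y_n)$ are increasing sequences with suprema $x$ and $y$.
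\end{enumerate}
The maps of PreCu are the monoid maps that preserve $\ll$ and all existing suprema of increasing sequences. The objects in which all increasing sequences have suprema form the full subcategory Cu.
\end{definition}

\begin{lemma}\label{lem:test}
Let $f\colon X\to Y$ be an order-preserving map of partially ordered sets. Suppose that for each $x\in X$ there is a sequence $(x_n)$ such that
\[
x_n\Uparrow x\quad\text{and}\quad f(x_n)\Uparrow f(x).
\]
Then $f$ preserves $\ll$ and all existing suprema of increasing sequences.
\end{lemma}

\begin{proof}
Fix $x$ and such a sequence. If $z\ll x$, then $z\leq x_n$ for some $n$, whence $f(z)\leq f(x_n)\ll f(x)$. If $x$ is the supremum of an increasing sequence $(y_k)$, then each $x_n$ lies below some $y_k$. Thus every upper bound of $(f(y_k))$ lies above $\sup f(x_n)=f(x)$, which is itself an upper bound.
\end{proof}

\begin{corollary}\label{cor:test}
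A monoid $M$ is an object of PreCu if and only if, for all $x,y\in M$, there are sequences $x_n\Uparrow x$ and $y_n\Uparrow y$ with $x_n+y_n\Uparrow x+y$.
\end{corollary}

\begin{proof}
Necessity is clear. For the converse, note that suprema in $M\times M$ are coordinatewise, so $x'\ll x$ and $y'\ll y$ imply $(x',y')\ll(x,y)$. In particular $(x_n,y_n)\Uparrow(x,y)$, and Lemma~\ref{lem:test}, applied to $+\colon M\times M\to M$, gives (ii) and (iii).
\end{proof}

\section{Abstract completions}\label{sec:abstract}

In this section and the next, $M$ is an object of PreCu and $R$ is the set of rapidly increasing sequences $a=(a_n)$ in $M$. This set contains the zero sequence and is closed under termwise addition.

\begin{definition} {\rm (\cite[Definition 3.1]{ABP})}
A \emph{completion} of $M$ consists of an object $N$ of Cu and an order-embedding $\iota\colon M\to N$ in PreCu such that each $x\in N$ equals $\sup\iota(a_n)$ for some $a\in R$.
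\end{definition}

In this situation $\iota(a_n)\Uparrow x$, and we say that $a$ \emph{represents} $x$.

\begin{theorem}\label{thm:universal}
Let $(N,\iota)$ be a completion of $M$, and let $P$ be an object of Cu. Every map $\alpha\colon M\to P$ in PreCu factors as $\beta\circ\iota$ for exactly one map $\beta\colon N\to P$ in Cu. This map is an order-embedding whenever $\alpha$ is.
\end{theorem}

\begin{proof}
If $a$ represents $x$, we are forced to put $\beta(x)=\sup\alpha(a_n)$. If $b$ represents $y$, then \eqref{eq:order}, applied in $N$, gives
\[
x\leq y\iff\text{each $a_n$ lies below some $b_m$}\implies\sup\alpha(a_n)\leq\sup\alpha(b_n).
\]
Hence $\beta$ is well defined and preserves the order. When $\alpha$ is an order-embedding, the last implication can be reversed, by \eqref{eq:order} applied in $P$.

Since $a+b$ represents $x+y$, the map $\beta$ is additive. Since a sequence that approximates $z$ in $M$ represents $\iota(z)$, we have $\beta\circ\iota=\alpha$, and in particular $\beta(0)=0$. Finally, $\iota(a_n)\Uparrow x$ and $\beta(\iota(a_n))=\alpha(a_n)\Uparrow\beta(x)$, so $\beta$ is a map in Cu by Lemma~\ref{lem:test}.
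\end{proof}

\section{Existence of completions in PreCu}\label{sec:existence}

For an increasing sequence $a$ in $M$, write
\[
[a]=\{z\in M\mid z\leq a_n\text{ for some }n\}.
\]
These sets are the \emph{countably generated intervals} of $M$. We order them by inclusion and add them by the rule
\[
[a]+[b]=\{z\in M\mid z\leq x+y\text{ for some }x\in[a],\ y\in[b]\}=[a+b].
\]
The middle expression shows that addition is well defined and preserves inclusion. The last one shows that it is associative and commutative, with neutral element $\{0\}$. We thus have a monoid $\Lambda_\sigma(M)$, and a submonoid
\[
\overline M=\{[a]\mid a\in R\}.
\]
For $x\in M$, put $\iota(x)=\{z\in M\mid z\ll x\}$. Then \eqref{eq:below} says that
\begin{equation}\label{eq:iota}
\iota(x)=[a]\quad\text{whenever }a_n\Uparrow x.
\end{equation}
Hence $\iota$ takes values in $\overline M$ and preserves $0$. It is additive, because $a_n\Uparrow x$ and $b_n\Uparrow y$ imply $a_n+b_n\Uparrow x+y$, and it is an order-embedding by \eqref{eq:order}.

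\begin{lemma}\label{lem:union}
\mbox{}
\begin{enumerate}[{\rm (i)}]
\item The union of an increasing sequence in $\overline M$ belongs to $\overline M$, and is therefore its supremum.
\item For every $a\in R$, we have $\iota(a_n)\Uparrow[a]$ in $\overline M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $[a^1]\subseteq[a^2]\subseteq\cdots$, with $a^k\in R$. Finitely many elements of $[a^k]$ lie below one term of $a^k$, and so way below the next. Starting with $c_0=0$, we may thus choose $c_k\in[a^k]$ such that
\[
c_{k-1},\,a^1_k,\dots,a^k_k\ll c_k.
\]
Then $c\in R$. As $c_k\in[a^k]$ and $a^j_n\leq c_k$ for $k\geq j,n$, we get $[c]=\bigcup_k[a^k]$.

(ii). Since $a_n\in\iota(a_{n+1})\subseteq[a]$, the union of the sets $\iota(a_n)$ is $[a]$. If $(I_k)$ is increasing in $\overline M$ and $\iota(a_{n+1})\subseteq\sup I_k=\bigcup I_k$, then some $I_k$ contains $a_n$, and hence includes $\iota(a_n)$. Thus $\iota(a_n)\ll\iota(a_{n+1})$.
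\end{proof}

\begin{theorem}\label{thm:completion}
For every object $M$ of PreCu, the pair $(\overline M,\iota)$ is a completion of $M$. Any two completions are isomorphic through a unique isomorphism compatible with the embeddings, and $M\mapsto\overline M$ defines a left adjoint of the inclusion of Cu in PreCu.
\end{theorem}

\begin{proof}
For $a,b\in R$, Lemma~\ref{lem:union}(ii) gives
\[
\iota(a_n)\Uparrow[a],\qquad \iota(b_n)\Uparrow[b],\qquad
\iota(a_n)+\iota(b_n)=\iota(a_n+b_n)\Uparrow[a]+[b].
\]
So $\overline M$ is in PreCu by Corollary~\ref{cor:test}, and in Cu by Lemma~\ref{lem:union}(i). If $a_n\Uparrow x$, then $\iota(a_n)\Uparrow[a]=\iota(x)$ by \eqref{eq:iota}, so $\iota$ is a map in PreCu by Lemma~\ref{lem:test}. As $[a]=\sup\iota(a_n)$ for every $a\in R$, we have a completion.

By Theorem~\ref{thm:universal}, every completion is a universal arrow from $M$ to the subcategory Cu, and the remaining assertions are formal consequences of this.
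\end{proof}

\section{Some applications}\label{sec:applications}

The statement of \cite[Theorem 4.8]{ABP} refers to a particular model of the completion, which we now recover. For $I,J\in\Lambda_\sigma(M)$, let $I\precsim J$ mean that every element way below a member of $I$ is way below a member of $J$, and let $I\sim J$ mean that $I\precsim J\precsim I$.

\begin{corollary}
Let $M$ be an object of PreCu. Then $\sim$ is a congruence, and $\Lambda_\sigma(M)/{\sim}$, ordered by $\precsim$, is a completion of $M$ under the map that sends $x$ to the class of $[0,x]=\{z\in M\mid z\leq x\}$.
\end{corollary}

\begin{proof}
For $I=[a]$ in $\Lambda_\sigma(M)$, put
\[
\pi(I)=\bigcup_{x\in I}\iota(x)=\sup\iota(a_n)\in\overline M.
\]
The first expression shows that $I\precsim J$ if and only if $\pi(I)\subseteq\pi(J)$. The second shows that $\pi$ is additive, fixes each element of $\overline M$ and sends $[0,x]$ to $\iota(x)$. Hence $\pi$ induces an isomorphism of ordered monoids $\Lambda_\sigma(M)/{\sim}\to\overline M$ compatible with the maps from $M$.
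\end{proof}

We end with the Cuntz semigroup. For positive elements of a C$^*$-algebra, $a\precsim b$ means that $a=\lim v_kbv_k^*$ for some sequence $(v_k)$. Antisymmetrizing this preorder on $M_\infty(A)_+$ and on $(A\otimes\K)_+$ gives the monoids $\W(A)$ and $\W(A\otimes\K)$, with addition given by orthogonal sum. The class of $a$ is written $\langle a\rangle$. If $a,b\in M_n(A)_+$, the $v_k$ can be compressed to $M_n(A)$, so $\W(A)$ is an ordered submonoid of $\W(A\otimes\K)$. It is called \emph{hereditary} if it contains every element of $\W(A\otimes\K)$ that lies below one of its members. We use two standard facts about C$^*$-algebras, as does \cite{ABP}.

\begin{enumerate}[{\rm (a)}]
\item $\W(A\otimes\K)$ is an object of Cu, in which $\langle(a-1/n)_+\rangle\Uparrow\langle a\rangle$ for every $a\in(A\otimes\K)_+$ (\cite{CEI}; see also \cite[Section 4]{survey}).
\item If $a$, $b$ are positive and $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$ (\cite[Proposition 2.2]{Ror}).
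\end{enumerate}

\begin{theorem} {\rm (\cite[Theorem 5.1]{ABP})}
If $\W(A)$ is hereditary, then it is an object of PreCu, and its inclusion in $\W(A\otimes\K)$ is a completion.
\end{theorem}

\begin{proof}
Put $M=\W(A)$ and $N=\W(A\otimes\K)$. If an increasing sequence has supremum $x$ in $M$, then its supremum in $N$ lies below $x$, so it belongs to $M$ and equals $x$. Therefore, for elements of $M$, the relation $\ll$ in $N$ implies the relation $\ll$ in $M$.

A sequence that approximates $x\in M$ in $N$ lies in $M$, and thus also approximates $x$ in $M$. Applying this to sequences for $x$ and $y$, and to their sum, we see from Corollary~\ref{cor:test} and Lemma~\ref{lem:test} that $M$ and its inclusion in $N$ belong to PreCu.

Finally, let $a\in(A\otimes\K)_+$. Since $M_\infty(A)_+$ is dense in $(A\otimes\K)_+$ and $M$ is hereditary, (b) shows that each $\langle(a-1/n)_+\rangle$ belongs to $M$. By (a), this sequence has supremum $\langle a\rangle$ and is rapidly increasing in $N$, hence also in $M$.
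\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} S. Abramsky and A. Jung, \emph{Domain theory}, Handbook of Logic in Computer Science, vol. 3, Clarendon Press, Oxford, 1994, 1--168.

\bibitem{ABP} R. Antoine, J. Bosa and F. Perera, \emph{Completions of monoids with applications to the Cuntz semigroup}, Internat. J. Math. \textbf{22} (2011), 837--861. Numbering as in arXiv:1003.2874.

\bibitem{APT} R. Antoine, F. Perera and H. Thiel, \emph{Tensor products and regularity properties of Cuntz semigroups}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1199.

\bibitem{survey} P. Ara, F. Perera and A. S. Toms, \emph{K-theory for operator algebras. Classification of C$^*$-algebras}, Contemp. Math. \textbf{534} (2011), 1--71.

\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C$^*$-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

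\bibitem{cu} J. Cuntz, \emph{Dimension functions on simple C$^*$-algebras}, Math. Ann. \textbf{233} (1978), 145--153.

\bibitem{GP} E. Gardella and F. Perera, \emph{The modern theory of Cuntz semigroups of C$^*$-algebras}, arXiv:2212.02290.

\bibitem{Jac} B. Jacobs, \emph{Bases as coalgebras}, Log. Methods Comput. Sci. \textbf{9} (3:23) (2013), 1--21.

\bibitem{Kei} K. Keimel, \emph{The Cuntz semigroup and domain theory}, Soft Comput. \textbf{21} (2017), 2485--2502. Numbering as in arXiv:1605.07654.

\bibitem{Ror} M. R{\o}rdam, \emph{On the structure of simple C$^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{Smy} M. B. Smyth, \emph{Effectively given domains}, Theoret. Comput. Sci. \textbf{5} (1977), 257--274.

\end{thebibliography}

\end{document}
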